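\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.35in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{xcolor}
\usepackage[colorlinks=true,allcolors=gray]{hyperref}

\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Almost K\"ahler splitting without Hodge theory]{The almost K\"ahler Cheeger--Gromoll splitting theorem without Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note, we give a short proof of the almost K\"ahler splitting theorem of Nguyen--Ning--Pusey-Nazzaro. Beyond the Riemannian splitting theorem, it needs only the definition and symmetries of the curvature tensor and the flows of two parallel vector fields.
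\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By the theorem of Cheeger and Gromoll \cite{CG}, a complete manifold of nonnegative Ricci curvature has an isometric factor $\R$ as soon as it contains a line. On a K\"ahler manifold, $\nabla J=0$ turns the resulting parallel vector field $V$ into a second parallel field $JV$, and the universal cover acquires a factor $\C$. Nguyen--Ning--Pusey-Nazzaro \cite{NNP} recently showed that $d\omega=0$ is enough for the same conclusion. Our purpose is to give a more elementary proof of their theorem.

All manifolds below are connected and have no boundary. An {\bf almost K\"ahler structure} $(\omega,J,g)$ on $X$ consists of a symplectic form, an almost complex structure and a Riemannian metric related by $g(-,-)=\omega(-,J-)$. In particular, $J$ is orthogonal and $\omega(-,-)=g(J-,-)$. Following \cite{NNP}, we say that $X$ {\bf splits} if, for some almost K\"ahler manifold $(X',\omega',J',g')$, there is an isomorphism
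\[
(X,\omega,J,g)\cong(\C\times X',\ ds\wedge dt+\omega',\ i\oplus J',\ ds^2+dt^2+g'),
\]
where $s+it$ is the coordinate on $\C$. Covering spaces always carry the pulled-back structure.

We prove the following statement.

\begin{theorem}[{\cite[Theorem 1]{NNP}}]\label{thm:main}
If a complete almost K\"ahler manifold $(X,\omega,J,g)$ has $\Ric_g\geq0$ and contains a line, then its universal cover splits.
\end{theorem}

\subsection{Comparison with the original proof}
As in \cite{NNP}, the main step is to show that $JV$ is parallel. The original argument, which is the only earlier proof known to us, goes through Hodge theory. It proves in turn that $d^*\omega=0$, that $d^*\iota_V\omega=0$, and that the Lie derivative along $V$ commutes with $d^*$. It concludes that $\iota_V\omega$ is harmonic and applies the Bochner--Weitzenb\"ock formula. The second Euclidean direction is then split off by de Rham's decomposition theorem, after which $\omega$ and $J$ are shown to split too.

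We replace the Hodge theory by a consideration of types. Although $J$ need not be parallel, differentiation in a $(0,1)$ direction preserves vector fields of type $(1,0)$. So for two such fields $A,B$, both second-order terms in the definition of $g(R(\bar A,\bar B)A,B)$ vanish, and the remaining term turns out to be a sum of squares. Taking $A=JV+iV$ and tracing over $B$ shows that $JV$ is parallel. The flows of $V$ and $JV$ then split all three tensors at once.

Thus, after the Riemannian splitting theorem, which both proofs quote, we use no Hodge star, codifferential, Laplacian, Weitzenb\"ock formula or de Rham decomposition. The sum-of-squares formula is not new: it is a special case, in complex notation, of Gray's curvature identity for almost K\"ahler manifolds \cite{Gray}. We prove it from scratch. What this note adds is the observation that it gives the splitting directly.

\subsection*{Organization of the paper}
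Section~\ref{sec:prelim} fixes conventions and states the Riemannian theorem. The whole proof of Theorem~\ref{thm:main} is in Section~\ref{sec:splitting}.

\section{Some preliminaries}\label{sec:prelim}

\subsection{Curvature and lines}
We write $\ip{-}{-}$ for $g$ and $\nabla$ for its Levi-Civita connection. With $\{e_j\}$ a local real orthonormal frame, our conventions are
\[
R(U,Z)=\nabla_U\nabla_Z-\nabla_Z\nabla_U-\nabla_{[U,Z]},
\qquad
\Ric(U,U)=\sum_j\ip{R(e_j,U)U}{e_j}.
\]
A {\bf line} is a unit-speed geodesic, defined on all of $\R$, that minimizes length between any two of its points.

\begin{theorem}[Cheeger--Gromoll \cite{CG}]\label{thm:CG}
A complete Riemannian manifold with $\Ric\geq0$ that contains a line is isometric to a Riemannian product $\R\times Y$. In particular, it carries a parallel unit vector field.
\end{theorem}

\subsection{Types of vectors}
On an almost K\"ahler manifold, extend $\nabla$, the Lie bracket and all tensors complex-linearly to $TX\otimes\C$. Thus $\ip{-}{-}$ is bilinear, not Hermitian. Let $T^{1,0}$ and $T^{0,1}$ be the eigenbundles of $J$ for $i$ and $-i$; they are exchanged by conjugation. The $(0,1)$-part of a vector $U$ is
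\[
U^{0,1}=\tfrac12(U+iJU).
\]
Since $J$ is orthogonal, two vectors of the same type pair to zero. Both eigenbundles have half the total rank, so
\begin{equation}\label{eq:isotropic}
(T^{1,0})^\perp=T^{1,0},\qquad (T^{0,1})^\perp=T^{0,1}.
\end{equation}

\section{Splitting off a complex line}\label{sec:splitting}

The two lemmas of this section are local, and hold on any almost K\"ahler manifold $(X,\omega,J,g)$.

\begin{lemma}[cf.\ Gray \cite{Gray}]\label{lem:squares}
For vector fields $A,B$ of type $(1,0)$,
\[
\ip{R(\bar A,\bar B)A}{B}=\sum_k\bigl|\ip{\nabla_{e_k}A}{B}\bigr|^2 .
\]
\end{lemma}

\begin{proof}
Put $N:=[A,B]^{0,1}$, and let $U$ be any complex vector field. Differentiating $JA=iA$ gives
\[
(\nabla_UJ)A=(i-J)\nabla_UA=2i(\nabla_UA)^{0,1},
\]
and likewise for $B$. Since $\nabla$ is torsion-free,
\begin{align*}
0=d\omega(U,A,B)
&=\ip{(\nabla_UJ)A}{B}+\ip{(\nabla_AJ)B-(\nabla_BJ)A}{U}\\
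&=2i\ip{(\nabla_UA)^{0,1}}{B}+2i\ip{N}{U}.
\end{align*}
By \eqref{eq:isotropic}, this says
\begin{equation}\label{eq:first-order}
\ip{\nabla_UA}{B}=-\ip{U}{N}.
\end{equation}
If $U$ has type $(0,1)$, the right side vanishes for all $A$ and $B$. Hence, by \eqref{eq:isotropic}, such a $\nabla_U$ preserves fields of type $(1,0)$. In particular, $\nabla_{\bar A}\nabla_{\bar B}A$ and $\nabla_{\bar B}\nabla_{\bar A}A$ have type $(1,0)$ and pair to zero with $B$. Only the bracket term of the curvature is left:
\[
\ip{R(\bar A,\bar B)A}{B}
=-\ip{\nabla_{[\bar A,\bar B]}A}{B}
=\ip{[\bar A,\bar B]}{N}
=\ip{\bar N}{N}.
\]
Here we used \eqref{eq:first-order}, and then that $\bar N$ is the $(1,0)$-part of $[\bar A,\bar B]$. Finally, $\ip{\bar N}{N}=\sum_k|\ip{e_k}{N}|^2$, which is the asserted sum by \eqref{eq:first-order}.
\end{proof}

\begin{lemma}\label{lem:parallel}
If $V$ is a parallel real vector field and $W:=JV$, then
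\[
\Ric(W,W)=-|\nabla W|^2 .
\]
In particular, $W$ is parallel when $\Ric\geq0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:squares} to the $(1,0)$-fields $A=W+iV$ and $B=e_j-iJe_j$. We have $\nabla V=0$, hence $R(-,-)V=0$, and by the curvature symmetries $\ip{R(-,-)-}{-}$ vanishes when any one argument is $V$. So $A$ and $\bar A$ may be replaced by $W$ on both sides. Taking real parts,
\[
\ip{R(W,e_j)W}{e_j}+\ip{R(W,Je_j)W}{Je_j}
=\sum_k\Bigl(\ip{\nabla_{e_k}W}{e_j}^2+\ip{\nabla_{e_k}W}{Je_j}^2\Bigr).
\]
Both $\{e_j\}$ and $\{Je_j\}$ are orthonormal frames, so summing over $j$ gives $-2\Ric(W,W)=2|\nabla W|^2$.
\end{proof}

It remains to integrate the two parallel fields.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lift the parallel unit field of Theorem~\ref{thm:CG} to a field $V$ on the universal cover $\widetilde X$, whose structure we again denote by $(\omega,J,g)$. By Lemma~\ref{lem:parallel}, $V$ and $W=JV$ are orthonormal parallel fields. Their dual $1$-forms are parallel, hence closed, hence equal to $ds$ and $dt$ for some functions $s,t$ on $\widetilde X$. Then
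\[
\iota_V\omega=dt,\qquad \iota_W\omega=-ds.
\]
The flows of $V$ and $W$ exist for all time, because $g$ is complete. They commute and preserve $g$ because the fields are parallel, and they preserve $\omega$ because the fields are Hamiltonian. So they define an action of $(\C,+)$ by automorphisms of $(\omega,J,g)$, in which $a+ib$ acts as the time-one flow of $aV+bW$. The function $F:=s+it$ satisfies
\[
F(z\cdot x)=F(x)+z.
\]

Thus $F$ is a surjective submersion, and $X':=F^{-1}(0)$ is a submanifold of codimension two. Its tangent bundle $\{V,JV\}^\perp$ is $J$-invariant, so $(\omega,J,g)$ restricts to an almost K\"ahler structure $(\omega',J',g')$ on $X'$. The map
\[
\Phi\colon\C\times X'\longrightarrow\widetilde X,\qquad \Phi(z,x)=z\cdot x,
\]
is a $\C$-equivariant diffeomorphism, with inverse $y\mapsto\bigl(F(y),(-F(y))\cdot y\bigr)$. At $(0,x)$, its differential sends $1,i\in\C$ to $V,JV$ and is the identity on $T_xX'$. It is therefore a complex-linear isometry for the product structure. By equivariance, the same is true at every point. Hence $\Phi$ identifies the metrics and the almost complex structures, and with them the symplectic forms.
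\end{proof}

\begin{remark}
The cover was needed only to find the primitives $s$ and $t$. So $X$ itself splits if $H^1_{\mathrm{dR}}(X)=0$. The flat cylinder $\R\times S^1$ shows that passing to a cover cannot be avoided in general.
\end{remark}

\begin{remark}
Equation \eqref{eq:first-order} is the classical expression of $\nabla\omega$ through the Nijenhuis tensor; see \cite[\S3.3]{AD}. The identity of Lemma~\ref{lem:parallel} is the one reached in \cite[\S3]{NNP} by the Bochner method, and it can also be extracted from the Weitzenb\"ock formula for $\omega$ in \cite[\S3.4]{AD}. The flow construction is the usual way to split along parallel fields, and the invariance of $\omega$ under the two flows is used in \cite{NNP} as well.
\end{remark}

\begin{remark}
Lemma~\ref{lem:squares} says that planes of type $(1,0)$ have nonpositive isotropic curvature in the sense of Micallef--Moore \cite{MM}. That nonnegative isotropic curvature excludes non-integrable almost K\"ahler structures is known from work of Hern\'andez-Lamoneda \cite{HL}; see \cite[\S3.4]{AD}. Here a Ricci bound suffices because one direction is flat. Using a flat direction to get Ricci curvature out of isotropic curvature is familiar from the curvature condition on $M\times\R$ studied by Brendle \cite{Brendle}.
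\end{remark}

\end{document}
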